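\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,tikz}
\usepackage[vcentering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ambient}{\R^{2n+1}}
\newcommand{\K}[1]{K^n_{#1}}
\newcommand{\lk}{\ell k}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Intrinsic linking of $n$-complexes]{Short proofs of Ramsey-type results on intrinsic linking of $n$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K{N}$ denote the $n$-skeleton of the simplex with $N$ vertices.
Tuffley proved that, once $N$ is large enough, any embedding of $\K{N}$
in $\ambient$ has two disjoint $n$-spheres whose linking number is a
nonzero multiple of a prescribed positive integer $q$. We give a short
proof, which also shows that the multiple can be taken odd and that
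$(4q-3)(2n+4)$ vertices suffice. For fixed $n$ the original bound has
order $q^{n+2}$, and Tuffley's later improvement has order $q^2$. The same
construction recovers his theorems on chains, necklaces and keyrings.
\end{abstract}

\maketitle

\section{Introduction}

However the complete graph $K_6$ is placed in $\R^3$, two of its
triangles have odd linking number. This theorem of Conway and
Gordon~\cite{CG} and Sachs~\cite{Sachs} began the study of intrinsic
linking. Larger complete graphs force more: non-split links with many
components (Flapan, Foisy, Naimi and Pommersheim~\cite{FFNP}), large
linking numbers (Flapan~\cite{Flapan}; see also Morishita and
Nikkuni~\cite{MN}), and both at once (Flapan, Mellor and
Naimi~\cite{FMN}). They also force a linking number that is a nonzero
multiple of $q$. Fleming and Diesl~\cite{FD} proved this for certain $q$,
and Fleming~\cite{Fleming} for all $q$.

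In higher dimensions the role of $K_N$ is taken by $\K{N}$, the
$n$-skeleton of the simplex with $N$ vertices, embedded in $\ambient$.
Lov\'asz and Schrijver~\cite{LS} and Taniyama~\cite{Taniyama} showed that
$\K{2n+4}$ is intrinsically linked, and Tuffley~\cite{T1} built on this to
obtain Ramsey-type results in every dimension. The hardest of them is the
divisibility theorem~\cite[Theorem~1.4]{T1}, which produces a linking
number that is a nonzero multiple of $q$ from
$O\bigl((n+1)\binom{2n+4}{n+1}q^{n+2}\bigr)$ vertices. He later
reduced this to $O(nq^2)$ in~\cite{T2}.

Our aim is to give a simpler proof of the divisibility theorem. It
consists of one family of spheres, an averaging argument, and a count of
residues modulo $2q$. The only result on intrinsic linking that we assume
is the one for $\K{2n+4}$. The other four theorems stated in the
introduction of~\cite{T1} come out along the way.

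\subsection{Statement of results}

Throughout, $n$, $q$, $r$ and $\lambda$ are positive integers. A
\emph{sphere} is a subcomplex of $\K{N}$ homeomorphic to $S^n$, and a
\emph{link} is a union of disjoint spheres in an embedded $\K{N}$. We call
a sphere \emph{small} if it is the boundary of an $(n+1)$-simplex, and we
denote linking number by $\lk$.

We begin with links of many components. The first statement
is~\cite[Theorem~1.1]{T1}, with the same bounds.

\begin{theorem}\label{chains.th}
Suppose that $\K{N}$ is embedded in $\ambient$.
\begin{enumerate}
\item[(a)] If $r\geq2$ and $N\geq(r-1)(2n+4)$, there is a link
$L_1\cup\dots\cup L_r$ with $\lk(L_i,L_{i+1})$ odd for $1\leq i<r$.
\item[(b)] If $r\geq3$ and $N\geq r(2n+4)$, there is such a link in which
$\lk(L_r,L_1)$ is odd as well.
\end{enumerate}
\end{theorem}

The next provides a \emph{generalised keyring}, with ring $R$ and keys
$L_i$. The bound in~\cite[Theorem~1.2]{T1} is quadratic in $r$.

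\begin{theorem}\label{keyring.th}
Suppose that $\K{N}$ is embedded in $\ambient$, where
$N\geq(2r-1)(2n+4)$. Then there is a link $R\cup L_1\cup\dots\cup L_r$ in
which each $L_i$ is small and each $\lk(R,L_i)$ is odd.
\end{theorem}

Our main result is the following form of the divisibility theorem.

\begin{theorem}\label{modq.th}
Suppose that $\K{N}$ is embedded in $\ambient$, where
\[
N\geq(4q-3)(2n+4).
\]
Then there is a link $R\cup S$ such that $\lk(R,S)=kq$ with $k$ odd. In
particular, $\lk(R,S)$ is a nonzero multiple of $q$.
\end{theorem}

Taking $q=\lambda$, and reversing the orientation of $S$ if necessary, we
obtain:

\begin{corollary}\label{large.cor}
If $N\geq(4\lambda-3)(2n+4)$, then any embedding of $\K{N}$ in $\ambient$
has an oriented link $R\cup S$ with $\lk(R,S)\geq\lambda$.
\end{corollary}

These two statements contain Theorems~1.3, 1.4 and~1.5 of~\cite{T1} (large
linking number, arbitrary modulus and prime modulus) and the two-component
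bound of~\cite{T2}, since each of those results uses at least $4q^2(2n+4)$
vertices when its parameter equals $q$. For graphs, Theorem~\ref{modq.th}
needs $24q-18$ vertices, against $12q^2(5q-3)$ in~\cite{T1} and $24q^2$
in~\cite{T2}.

\subsection{Discussion}

\subsubsection{Comparison with the earlier proofs}

The proofs in~\cite{Fleming,T1,T2} start from a keyring, select keys whose
linking numbers are positive and have sum divisible by $q$, and then join
those keys together. The difficulty is to keep the joins from spoiling the
sum. Tuffley does this by providing many parallel tubes between
consecutive keys and applying the pigeonhole principle again at each join.
The keys must therefore contain long, identically triangulated discs with
compatible orientations. These are obtained by subdivision in~\cite{T1},
and by enlarging the keys in~\cite{T2}.

We join the keys first, once and for all, and select afterwards. The joins
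may then contribute arbitrary integers, so the keys can remain boundaries
of simplices. We need no subdivisions, prisms or matching discs. We also
need no control of signs, because we aim for the class of $q$ modulo $2q$,
which does not contain zero.

\subsubsection{Sources of the ideas}

The plan of passing through a keyring is taken from~\cite{FD,Fleming,T1}.
Building the ring from a fixed sphere and a subset of optional summands is
the method of~\cite[Lemma~1]{FMN} and~\cite[Lemma~3.2]{T1}; we choose the
subset by a standard averaging argument. Strips of simplices in which
every consecutive run is a disc appear in~\cite{T1,T2}.
Lemma~\ref{sums.lem} is a sumset growth argument of Cauchy--Davenport type.
Tuffley uses such an argument for prime moduli~\cite[Section~4.2]{T1}, and
paths with optional detours are used in a similar way in the study of
zero-sum cycles in complete digraphs~\cite{AK,MS}. The deduction of
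Theorem~\ref{chains.th} follows~\cite{FFNP,T1}. What we add is the family
of spheres in Lemma~\ref{spheres.lem}, in which both the run and the
summands may vary, and its use modulo $2q$.

\subsection{Organisation}

Section~\ref{prelim.sec} constructs the spheres.
Section~\ref{many.sec} treats links with many components, and
Section~\ref{modq.sec} proves Theorem~\ref{modq.th}. A reader who wants
only the main theorem may skip Section~\ref{chains.sec}.

\section{Technical preliminaries: Spheres in $\K{N}$}
\label{prelim.sec}

\subsection{Linking numbers}

We identify an oriented sphere with its fundamental cycle. Note that two
subcomplexes are disjoint exactly when they have no common vertex. Let
$\K{N}$ be embedded in $\ambient$, let $R$ be an oriented sphere, and let
$Z$ be an integral simplicial $n$-cycle with no vertex on $R$. Then
$\lk(R,Z)$ is the class of $Z$ in $H_n(\ambient-R;\Z)\cong\Z$. It is
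additive in $Z$, and $\lk(R,S)=\pm\lk(S,R)$ for disjoint oriented spheres
$R$ and $S$. As in~\cite{T1}, the starting point is the following theorem.

\begin{theorem}[Taniyama~\cite{Taniyama}; see also~\cite{LS}]
\label{base.th}
In any embedding of $\K{2n+4}$ in $\ambient$ there are two disjoint small
spheres with odd linking number.
\end{theorem}

Smallness is automatic here, since a sphere has at least $n+2$ vertices,
with equality only if it is small. Taniyama works with piecewise linear
embeddings. The topological case follows, because by general position any
embedding can be approximated by a piecewise linear one with the same
linking numbers.

\subsection{Tactics}

Suppose that $n=1$ and that we are given disjoint triangles
$L_i=x_iv_{2i-1}v_{2i}$ for $1\leq i\leq m$. Many cycles can be formed as
follows: leave $x_1$, travel along a stretch of the path
$v_1v_2\cdots v_{2m}$, and return to $x_1$. Whenever we come to an edge
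$v_{2i-1}v_{2i}$ with $i\geq2$, we may either use it or make a detour
through $x_i$, and the detour adds $L_i$ to the cycle. Each such cycle
bounds part of the abstract disc in Figure~\ref{fan.fig}. To pass to
dimension $n$, we replace pairs of consecutive vertices by sets of $n+1$
consecutive vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (x1) at (0,0);
\foreach \j/\t in {1/165,2/135,3/105,4/75,5/45,6/15}
  {\coordinate (v\j) at (\t:2.8);}
\coordinate (x2) at (90:3.9);
\coordinate (x3) at (30:3.9);
\fill[gray!25] (x1)--(v1)--(v2)--cycle;
\fill[gray!25] (v3)--(x2)--(v4)--cycle;
\fill[gray!25] (v5)--(x3)--(v6)--cycle;
\foreach \j in {1,...,6} {\draw (x1)--(v\j);}
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6);
\draw (v3)--(x2)--(v4);
\draw (v5)--(x3)--(v6);
\foreach \j/\t in {1/165,2/135,3/108,4/72,5/48,6/12}
  {\node at (\t:3.12) {$v_{\j}$};}
\foreach \j/\t in {3/120,4/90,5/60,6/30}
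  {\node at (\t:2) {$\tau_{\j}$};}
\node at (150:2) {$\sigma_1$};
\node at (90:3.1) {$\sigma_2$};
\node at (30:3.1) {$\sigma_3$};
\node[below] at (x1) {$x_1$};
\node[above] at (x2) {$x_2$};
\node[right] at (x3) {$x_3$};
\end{tikzpicture}
\caption{The ball $B$ of Lemma~\ref{spheres.lem} for $n=1$ and $m=3$. Here
$L_i=\partial\sigma_i$ and $\tau_2=\sigma_1$.}
\label{fan.fig}
\end{figure}

\subsection{A family of spheres}

We work in the full simplex on the $N$ vertices. Its $(n+1)$-simplices are
not embedded in $\ambient$, but their boundaries lie in $\K{N}$.

We use one elementary fact. Let $D$ be an $(n+1)$-ball made of
$(n+1)$-simplices, let $F$ be an $n$-face of exactly one of them, and let
$x$ be a vertex outside $D$. Then the cone $x*F$ meets $D$ precisely in
$F\subseteq\partial D$, so $D\cup(x*F)$ is again a ball. We call this
operation \emph{stacking}.

\begin{lemma}\label{spheres.lem}
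Let $L_1,\dots,L_m$ be disjoint small spheres in $\K{N}$. There are
orientations of the $L_i$, and $n$-cycles $T_1,\dots,T_m$ with all their
vertices on $L_1\cup\dots\cup L_m$, such that the cycle
\begin{equation}\label{family.eq}
\sum_{i=a}^bT_i+\sum_{i\in A}L_i
\end{equation}
is either zero or an oriented sphere whenever $1\leq a\leq b\leq m$ and
$A\subseteq\{a,\dots,b\}$.
\end{lemma}

\begin{proof}
Write $L_i=\partial\sigma_i$ and $\sigma_i=x_i*F_i$, where $x_i$ is a
vertex and $F_i$ is the opposite $n$-face. List the vertices of $F_1$,
then those of $F_2$, and so on, as $v_1,\dots,v_{m(n+1)}$, and set
\[
\tau_j=[x_1,v_{j-n},\dots,v_j],\qquad n+1\leq j\leq m(n+1).
\]
Thus $\tau_{i(n+1)}=x_1*F_i$, and in particular $\tau_{n+1}=\sigma_1$.

Take any run $\tau_s,\tau_{s+1},\dots,\tau_t$, together with any set of
simplices $\sigma_i$ for which $i\geq2$ and $\tau_{i(n+1)}$ is in the run.
We claim that their union is a ball, obtained from $\tau_s$ by stacking.
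First add the $\tau_j$ in order. The vertex $v_j$ of $\tau_j$ is new, and
the opposite face lies in $\tau_{j-1}$ and, since it contains $v_{j-1}$, in
no earlier simplex. Then add the chosen $\sigma_i$. The vertex $x_i$ is
new, and the opposite face $F_i$ lies in $\tau_{i(n+1)}$ and in no other
simplex already present. This proves the claim.

In particular, the union $B$ of all the $\tau_j$ and $\sigma_i$ is a ball.
Orient $B$, give its $(n+1)$-simplices the induced orientations, and put
\[
L_i=\partial\sigma_i,\qquad T_1=0,\qquad
T_i=\sum_{j\,:\,v_j\in F_i}\partial\tau_j\quad(i\geq2).
\]
If $b=1$ then~\eqref{family.eq} is $0$ or $L_1$. If $b\geq2$ then the
$\tau_j$ occurring in $T_a,\dots,T_b$ form a run, which includes
$\tau_{i(n+1)}$ for each $i\in A$ with $i\geq2$. If $1\in A$ then $a=1$, so
this run starts at $\tau_{n+2}$, and $\sigma_1=\tau_{n+1}$ extends it by
one step. By the claim, \eqref{family.eq} is therefore the oriented
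boundary of an $(n+1)$-ball in $B$.
\end{proof}

We will only apply the lemma to cycles that have nonzero linking number
with some sphere. Such a cycle is not zero, and so it is a sphere.

\section{Links with many components}
\label{many.sec}

\subsection{Chains and necklaces}
\label{chains.sec}

We need the four-to-three lemma~\cite[Lemma~3.1]{T1} only when the two
spheres being merged are small.

\begin{lemma}\label{merge.lem}
Let $X_1\cup Y_1\cup X_2\cup Y_2$ be a link in which $X_1$ and $X_2$ are
small, and $\lk(Y_1,X_1)$ and $\lk(Y_2,X_2)$ are odd. Then some sphere $X$
with all its vertices on $X_1\cup X_2$ has odd linking number with both
$Y_1$ and $Y_2$.
\end{lemma}

\begin{proof}
Let $\phi(Z)=\bigl(\lk(Y_1,Z),\lk(Y_2,Z)\bigr)\in(\Z/2\Z)^2$. If neither
$X_1$ nor $X_2$ will serve as $X$, then $\phi(X_1)=(1,0)$ and
$\phi(X_2)=(0,1)$. Apply Lemma~\ref{spheres.lem} to $X_1,X_2$. On the four
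cycles $T_1+T_2+\sum_{i\in A}X_i$, $A\subseteq\{1,2\}$, the map $\phi$
takes all four values. Let $X$ be the one with value $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chains.th}]
We prove (a) by induction on $r$, with the extra conclusion that $L_1$ and
$L_r$ are small. The case $r=2$ is Theorem~\ref{base.th}. Given such a
chain $L_1,\dots,L_r$, use $2n+4$ further vertices to find disjoint small
spheres $J,J'$ with odd linking number. Lemma~\ref{merge.lem} merges $L_r$
and $J$ into a sphere $X$ having odd linking number with $L_{r-1}$ and
$J'$. Then $L_1,\dots,L_{r-1},X,J'$ is a chain of $r+1$ spheres with small
ends.

For (b), take a chain $L_1,\dots,L_{r+1}$ with small ends. Since $r\geq3$,
the spheres $L_1,L_2,L_r,L_{r+1}$ are distinct. Merge $L_1$ and $L_{r+1}$
into a sphere $X$ having odd linking number with $L_2$ and $L_r$. Then
$X,L_2,\dots,L_r$ is the required link.
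\end{proof}

\subsection{Keyrings}

\begin{proof}[Proof of Theorem~\ref{keyring.th}]
Let $m=2r-1$. Applying Theorem~\ref{base.th} to $m$ disjoint copies of
$\K{2n+4}$ gives disjoint small spheres $J_1,L_1,\dots,J_m,L_m$ with each
$\lk(L_i,J_i)$ odd. Apply Lemma~\ref{spheres.lem} to $J_1,\dots,J_m$, and
consider the cycles
\[
R_A=\sum_{i=1}^mT_i+\sum_{i\in A}J_i,\qquad A\subseteq\{1,\dots,m\}.
\]
They are disjoint from every $L_j$. Adding $j$ to $A$, or removing it,
changes the parity of $\lk(L_j,R_A)$. So for each $j$ this linking number
is odd for exactly half of the sets $A$. On average, then, $R_A$ has odd
linking number with $m/2>r-1$ of the $L_j$, and some $R_A$ does so with at
least $r$ of them. This $R_A$ is a sphere. Take it as the ring, and $r$ of
those $L_j$ as the keys.
\end{proof}

\section{Linking number modulo $2q$}
\label{modq.sec}

It remains to choose $a$, $b$ and $A$ in~\eqref{family.eq}, which is a
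matter of arithmetic.

\begin{lemma}\label{sums.lem}
Let $m=2q-1$, let $t_1,\dots,t_m$ be integers, and let
$\ell_1,\dots,\ell_m$ be odd integers. Then there are $1\leq a\leq b\leq m$
and $A\subseteq\{a,\dots,b\}$ such that
\begin{equation}\label{sums.eq}
\sum_{i=a}^bt_i+\sum_{i\in A}\ell_i\equiv q\pmod{2q}.
\end{equation}
\end{lemma}

\begin{proof}
Define subsets of $\Z/2q\Z$ by $P_0=\{0\}$ and
\[
P_b=\{0\}\cup(P_{b-1}+t_b)\cup(P_{b-1}+t_b+\ell_b),\qquad 1\leq b\leq m.
\]
By induction, every nonzero element of $P_b$ is represented by the left
side of~\eqref{sums.eq} for some $a$ and $A$. So it is enough to show that
$q\in P_b$ for some $b$.

Clearly $|P_b|\geq|P_{b-1}|$. If all $2q-1$ of these inequalities are
strict, then $P_m$ is the whole group. Otherwise $|P_b|=|P_{b-1}|$ for some
$b$. The two translates of $P_{b-1}$ in the definition of $P_b$ must then
both equal $P_b$, and hence $P_b+\ell_b=P_b$. Since $0\in P_b$, it follows
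that $q\ell_b\in P_b$. Finally $q\ell_b\equiv q\pmod{2q}$, because $\ell_b$
is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modq.th}]
Let $m=2q-1$, so that $N\geq(2m-1)(2n+4)$. Theorem~\ref{keyring.th} gives a
keyring $R\cup L_1\cup\dots\cup L_m$ with small keys. Orient $R$, apply
Lemma~\ref{spheres.lem} to the keys, and set $t_i=\lk(R,T_i)$ and
$\ell_i=\lk(R,L_i)$. Each $\ell_i$ is odd, so we may choose $a$, $b$ and
$A$ as in Lemma~\ref{sums.lem}. The cycle
\[
S=\sum_{i=a}^bT_i+\sum_{i\in A}L_i
\]
has all its vertices on the keys, so it is disjoint from $R$, and
$\lk(R,S)\equiv q\pmod{2q}$ by additivity. Thus $S$ is nonzero, hence a
sphere, and $\lk(R,S)$ is an odd multiple of $q$.
\end{proof}

\end{document}
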